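# Tame Galois realizations of the Monster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birch asked whether every finite group is the Galois group of a tamely ramified extension of $\mathbb Q$. We prove that this holds for the Monster. The extension can be chosen unramified at any given finite set of primes other than $3$ and $11$. The proof constructs a rational family of Monster covers with four branch points, and specializes it $p$-adically close to a degenerate member built from the modular curve $X(11)$.

## 1. Introduction

The inverse Galois problem asks whether each finite group $G$ is the Galois group of an extension $L/\mathbb Q$. Such an extension is *tame* if no prime $p$ divides its own ramification index in $L$. In 1994, Birch [Bir, p. 35] asked whether $L$ can always be chosen tame.

The answer is known to be positive for solvable groups, for symmetric and alternating groups, and for the Mathieu groups $M_{11}$ and $M_{12}$ (see [PV1, PV2] and the introduction of [AV]). Arias-de-Reyna and Vila [AV] treated $\mathrm{GSp}_4(\mathbb F_\ell)$. Bisatt and Dokchitser [BD] treated $\mathrm{GSp}_{2g}(\mathbb F_\ell)$ for odd $\ell$, under a Goldbach-type condition on $g$.

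The geometric approach to the problem has three steps.

**Step I.** Construct a geometrically connected $G$-torsor over an open subset $W$ of an affine space over $\mathbb Q$.

**Step II.** For each prime $p$ dividing $|G|$, find a point of $W(\mathbb Q_p)$ whose fibre is tame.

**Step III.** Approximate these points by a rational point whose fibre is connected.

Step III is a standard form of Hilbert's irreducibility theorem. Step I is now known for all sporadic groups, the last case $M_{23}$ having been settled in [HJL+]. For the Monster $\mathbb M$ it is due to Thompson [Tho], who used the rigid triple of classes $(2A,3B,29A)$.

The difficulty lies in Step II, since the usual good reduction theorems say nothing at primes dividing $|G|$. For small groups one can search among the fibres of an explicit polynomial. No equation is known for Thompson's cover and, to our knowledge, no Monster extension of $\mathbb Q$ has been shown to be tame.

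**Question.** Is the Monster the Galois group of a tame extension of $\mathbb Q$?

We show that it is, with control of the completions at any finite set of primes.

**Theorem A.** *Let $S$ be a finite set of primes. There are infinitely many linearly disjoint tame Galois extensions $L/\mathbb Q$ with group $\mathbb M$ such that every $p\in S$ has local degree dividing $8$ in $L$, and every $p\in S\setminus\{3,11\}$ is unramified in $L$.*

In particular, thirteen of the fifteen primes dividing $|\mathbb M|$ can be made unramified. We replace Thompson's cover by the following family, which carries out Steps I and II together. We write $G_k$ for the absolute Galois group of a field $k$.

**Theorem B.** *There are a non-empty open set $W\subset\mathbb A^2_{\mathbb Q}$, a geometrically connected $\mathbb M$-torsor $\mathcal T\to W$, and a homomorphism $\kappa:G_{\mathbb Q}\to\mathbb M$ with the following properties.*

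1. *The image of $\kappa$ has order dividing $8$, and $\kappa$ is unramified at all primes other than $3$ and $11$.*
2. *For each prime $p$, some fibre of $\mathcal T$ over $W(\mathbb Q_p)$ is the torsor defined by $\kappa|_{G_{\mathbb Q_p}}$.*

The torsor $\mathcal T$ is a one-parameter family of covers of the line of type $(2A,2A,2A,11A)$. Norton [Nor2] observed that braid orbits of triples of $2A$-involutions, which he called *nets*, have genus at most one (see also [Bar]). We find a net that generates $\mathbb M$, is defined over $\mathbb Q$, and has a rational cusp where the Galois action can be computed. At this cusp the cover breaks into copies of $X(11)$ and of an $S_3$-cover.

The gluing technique is Harbater's patching [Har]. Rational boundary points of Hurwitz spaces have been used before to obtain components over $\mathbb Q$ with $p$-adic points, for instance in [DE]. Degenerate fibres are also the source of tameness in [BD]. We need no new machine computation, but we rely on ATLAS data and on the classification of the maximal subgroups of $\mathbb M$.

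### Organization of the paper

Section 2 collects the facts we use about the Monster and about Hurwitz curves. Section 3 constructs the subgroup $S_3$ needed for the gluing. The degenerating cover is built in Section 4, where Theorem B is proved. Theorem A is deduced in Section 5.

## 2. Preliminaries

### 2.1. Subgroups of the Monster

We follow the notation of [ATLAS], so $O_8^+(2)$ and $O_8^+(3)$ denote simple groups. Class names refer to $\mathbb M$ unless another group is named. The facts below come from [ATLAS] and the further sources indicated.

**(M1)** A product of two $2A$-involutions lies in one of the classes $1A$, $2A$, $2B$, $3A$, $3C$, $4A$, $4B$, $5A$, $6A$ [Con]. The elements of order $3$ form three classes. Every element of order $9$ has its cube in $3B$. The centralizer $3\times Th$ of a $3C$-element has order prime to $11$.

**(M2)** There is a subgroup $H\simeq \mathrm{PSL}_2(\mathbb F_{11})$ whose elements of orders $2$ and $3$ lie in $2A$ and $3A$, and for which
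$$Y:=C_{\mathbb M}(H)\simeq M_{12},\qquad \widehat H:=N_{\mathbb M}(H)=(H\times Y){:}2,\qquad \widehat H/Y\simeq\mathrm{PGL}_2(\mathbb F_{11}).$$
It contains a subgroup $A\simeq A_5$ with $\mathcal A:=C_{\mathbb M}(A)\simeq A_{12}$ [Nor1, DLPP]. We fix these groups throughout.

**(M3)** For $x\in 3A$ we have $N_{\mathbb M}(\langle x\rangle)=3\cdot Fi_{24}$ and $C_{\mathbb M}(x)=3\cdot Fi_{24}'$. A subgroup of order $3$ in $Fi_{24}'$ has preimage $3^2$. The four cyclic subgroups of this preimage have the following classes in $\mathbb M$ [Wil, §2].

| Class in $Fi_{24}'$ | $3A$ | $3B$ | $3C$ | $3D$ | $3E$ |
|---|---|---|---|---|---|
| Classes in $\mathbb M$ | $AAAA$ | $AAAB$ | $AABB$ | $ABBB$ | $ACCC$ |

A group of type $AAAA$ has centralizer $3^2\times O_8^+(3)$ in $\mathbb M$. Every subgroup $O_8^+(2)$ of $O_8^+(3)$ is maximal.

**(M4)** The *transpositions* of $Fi_{24}$ form a class of involutions outside $Fi_{24}'$, with centralizer $2\times Fi_{23}$. The other involutions outside $Fi_{24}'$ have centralizer order not divisible by $25$.

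The product of two non-commuting transpositions lies in the class $3A$ of $Fi_{24}'$. Its centralizer there has order greater than $4.4\cdot10^{13}$, while $|Fi_{24}'|<1.3\cdot10^{24}$.

An element of the class $3D$ of $Fi_{24}'$ commutes with exactly $162$ transpositions. This is the ratio $153055008/944784$ of its centralizer orders in $Fi_{24}'$ and $Fi_{23}$.

**(M5)** Let $d$ be a transposition. Every subgroup $A_{12}$ of $C_{Fi_{24}}(d)$ lies in a subgroup $S_{12}$ of $C_{Fi_{24}}(d)$ whose $2$-cycles are transpositions of $Fi_{24}$ [KPW].

A subgroup $S_4$ generated by transpositions has centralizer $O_8^+(2){:}S_3=\mathrm{Aut}(O_8^+(2))$ in $Fi_{24}$. The transpositions in this centralizer form three $O_8^+(2)$-classes of size $120$, one above each involution of $S_3$. They are the transvections on the three $8$-dimensional quadratic modules permuted by triality.

**(M6)** The maximal subgroups of $\mathbb M$ of order divisible by $11$ are the following [DLP], [DLPP, Table 1]:

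- (a) $2\cdot B$, $\ 2^{1+24}\cdot Co_1$, $\ 2^2\cdot{}^2E_6(2){:}S_3$, $\ 2^{2+11+22}\cdot(M_{24}\times S_3)$, $\ 3\cdot Fi_{24}$, $\ 3^{1+12}\cdot2Suz{:}2$, $\ 3^{2+5+10}.(M_{11}\times2S_4)$, $\ (D_{10}\times HN)\cdot2$, $\ (A_5\times A_{12}){:}2$, $\ M_{11}\times A_6\cdot2^2$;
- (b) $(\mathrm{PSL}_2(\mathbb F_{11})\times M_{12}){:}2$ and $\mathrm{PSL}_2(\mathbb F_{11})^2{:}4$;
- (c) $11^2{:}(5\times2A_5)$.

We let $\mathcal A$ act on twelve letters, and we omit fixed letters from cycle types. Its subgroup $Y$ is sharply $5$-transitive, and the pointwise stabilizer in $Y$ of four letters is $Q_8$. The elements of order $3$ in $Y$ have cycle type $3^3$ or $3^4$. Their centralizers in $Y$ have order $54$ or $36$, respectively.

### 2.2. Hurwitz curves

In characteristic zero, a separable cubic $t^3+\alpha t+\beta$ with $\alpha\beta\neq0$ can be rescaled over its field of definition to
$$t^3-3Jt+2J,\qquad J=-\frac{4\alpha^3}{27\beta^2},\qquad J-1=\frac{\mathrm{disc}(t^3+\alpha t+\beta)}{27\beta^2}.\tag{1}$$
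Let $U=\mathbb P^1_{\mathbb Q}\setminus\{0,1,\infty\}$, with coordinate $J$. Let $\mathcal X\subset U\times\mathbb A^1$ be the locus where $t^3-3Jt+2J\ne0$, and let $\Pi$ be the fundamental group of a geometric fibre of $\mathcal X\to U$.

Consider the surjections $\Pi\to\mathbb M$ that send the inertia generators at the three roots into $2A$, up to conjugation in $\mathbb M$. They correspond to classes of generating triples $(a_1,a_2,a_3)$ of $2A$-involutions. The group $\pi_1(U)$ acts on this finite set, which defines a finite étale cover $\mathcal H\to U$.

Since $\mathbb M$ has trivial centre, $\mathcal H$ is a fine moduli space [FV]. That is, there is an $\mathbb M$-torsor over $\mathcal X\times_U\mathcal H$ with the following property. For any field $k\supset\mathbb Q$ and any $J\in U(k)$, each geometrically connected $\mathbb M$-torsor over $\mathcal X_J$ with inertia $2A$ at the three roots is its fibre at a point of $\mathcal H(k)$ above $J$.

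The count in the next lemma is Norton's.

**Lemma 2.1.** *Suppose that a connected component $\mathcal H_0$ of $\mathcal H$ has a $\mathbb Q((q))$-point at which $J-1$ has valuation $3$. Then $\mathcal H_0$ is isomorphic to an open subset of $\mathbb A^1_{\mathbb Q}$.*

*Proof.* The point specializes to a rational point of the smooth completion of $\mathcal H_0$. This point lies above $J=1$, and its ramification index divides $3$. In particular, $\mathcal H_0$ is geometrically connected. It remains to prove that its genus $g$ is zero.

The geometric monodromy of $\mathcal H\to U$ comes from the action of the braid group $\langle\sigma_1,\sigma_2\rangle$ on triples. The full twist acts as conjugation by $(a_1a_2a_3)^{\pm1}$, hence trivially on classes. Up to conjugacy and inversion, the loops around $J=0,\infty,1$ give the braids $\sigma_1\sigma_2$, $\sigma_1\sigma_2\sigma_1$ and $\sigma_1$.

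The cube of the first braid and the square of the second equal the full twist. The third acts by
$$(a_1,a_2,a_3)\mapsto(a_1a_2a_1,a_1,a_3).$$
Its $m$-th power fixes the triple when $(a_1a_2)^m=1$, so its cycles have length at most $6$ by (M1).

Let $n$ be the degree of $\mathcal H_0\to U$, and let $n_0,n_\infty,n_1$ count the geometric points of the completion above $0,\infty,1$. The Riemann–Hurwitz formula gives
$$2-2g=n_0+n_\infty+n_1-n\ \ge\ \frac n3+\frac n2+\Bigl(1+\frac{n-3}6\Bigr)-n=\frac12.$$
Hence $g=0$. ∎

## 3. A dihedral subgroup of the Monster

Fix an element $x\in A$ of order $3$. We look for a subgroup $S_3$ containing $x$ that generates $\mathbb M$ together with $H$. For the gluing to be defined over $\mathbb Q$, its $Y$-conjugacy class must also be stable under $N_{\widehat H}(\langle x\rangle)$.

**Theorem 3.1.** *There is a subgroup $D\simeq S_3$ of $\mathbb M$ that contains $x$, has its involutions in $2A$, and satisfies*
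$$|N_Y(D)|=3,\qquad N_{\widehat H}(\langle x\rangle)=Y\cdot N_{\widehat H}(D),\qquad\langle H,D\rangle=\mathbb M.$$

*Proof.* Put $F=N_{\mathbb M}(\langle x\rangle)/\langle x\rangle\simeq Fi_{24}$. Denote images in $F$ by a bar, and let $\Delta$ be the set of transpositions.

Choose an involution $u\in A$ inverting $x$. It centralizes $\mathcal A$, so $\bar u\in\Delta$ by (M4). It follows that, for every $d\in\Delta$, the preimage $D_d$ of $\langle d\rangle$ is a group $S_3$ whose involutions are conjugate to $u\in2A$.

The group $\mathcal A$ acts on $\Delta$. An element $s$ of the stabilizer $\mathcal A_d$ centralizes $x$, so it acts on $D_d$ as conjugation by a unique element $\chi_d(s)\in\langle x\rangle$. This defines a homomorphism
$$\chi_d:\mathcal A_d\to\langle x\rangle\qquad\text{with kernel } C_{\mathcal A}(D_d).$$
For $s\in\mathcal A$, the group $C_F(\bar s)$ permutes the three lifts $s,sx,sx^{-1}$ of $\bar s$. A transposition $d\in C_F(\bar s)$ inverts $x$, and therefore fixes exactly one of them. The fixed lift is $s$ if and only if $\chi_d(s)=1$.

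Let $\Sigma\simeq S_{12}$ be the subgroup of $C_F(\bar u)$ containing $\overline{\mathcal A}$ that is given by (M5). For a set $T$ of four letters, with complement $T^c$, put
$$C_T=C_F(\mathrm{Sym}(T))\simeq O_8^+(2){:}S_3.$$
One of its three $O_8^+(2)$-classes of transpositions contains $\bar u$. Call the other two $\Delta_T'$ and $\Delta_T''$, and set
$$\Omega_T=\Delta_T'\cup\Delta_T'',\qquad\Omega=\bigcup_T\Omega_T.$$
The set $\Omega$ is stable under $\mathcal A$. An *antiflag* will mean a pair $(\ell,\pi)$ consisting of a line and a hyperplane of $\mathbb F_2^4$ with $\ell\not\subset\pi$.

**Claim 1.** *The following hold for each $T$.*

1. *Each of $\Delta_T'$ and $\Delta_T''$ is identified with the set of antiflags, equivariantly for some isomorphism $\mathrm{Alt}(T^c)\simeq\mathrm{GL}_4(\mathbb F_2)$.*
2. *An element of $\mathcal A$ that preserves $T$ and is odd on $T$ interchanges $\Delta_T'$ and $\Delta_T''$.*
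3. *If $d\in\Omega_T$ and $c$ is a $3$-cycle supported on $T$, then $\chi_d(c)\neq1$.*

*Proof of Claim 1.* The perfect group $\mathrm{Alt}(T^c)$ lies in $C_{O_8^+(2)}(\bar u)=\mathrm{Sp}_6(\mathbb F_2)$, which has a single class of subgroups $A_8$. So, in the module on which $\bar u$ is a transvection, $\mathrm{Alt}(T^c)$ is the pointwise stabilizer of a hyperbolic plane. This is a Levi subgroup of type $A_3$.

On each of the other two modules, this Levi subgroup acts as $\mathrm{GL}(V)$ on $V\oplus V^*$, where $\dim V=4$ and the quadratic form is $(v,f)\mapsto f(v)$. Transvections correspond to the vectors with $f(v)=1$, that is, to antiflags. This proves (1).

A $2$-cycle of $\Sigma$ supported on $T^c$ is a transposition of $C_T$ commuting with $\bar u$. It therefore has the same image in $S_3$ as $\bar u$, and interchanges the other two classes. Since $\mathrm{Sym}(T)$ centralizes $C_T$, (2) follows.

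For (3), consider the action of $C_T$ on the three lifts of $\bar c$. It factors through the quotient $S_3$. Suppose that $O_8^+(2){:}3$ acts trivially. Then its preimage lies in $C_{\mathbb M}(\langle x,c\rangle)$, which is $3^2\times O_8^+(3)$ by (M3) and (M4). This embeds $O_8^+(2){:}3$ in $O_8^+(3)$, contrary to (M3).

Hence $S_3$ acts faithfully, and its three involutions fix three different lifts. As $\bar u$ fixes $c$, no element of $\Omega_T$ does. This proves the claim.

For $d\in\Omega_T$, let $K_d\simeq\mathrm{GL}_3(\mathbb F_2)$ be its stabilizer in $\mathrm{Alt}(T^c)$. This group is perfect, so $\chi_d$ is trivial on it. It contains no $3$-cycle, because a simple group generated by $3$-cycles is alternating. Thus its $56$ elements of order $3$ all have cycle type $3^2$.

**Claim 2.** *The sets $\Omega_T$ are pairwise disjoint. If $y\in\mathcal A$ has cycle type $3^3$, then every $d\in\Delta$ that is fixed by $y$ and has $\chi_d(y)\neq1$ belongs to $\Omega$.*

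*Proof of Claim 2.* Let $d\in\Omega_T$, and let $c'\in\mathcal A_d$ be a $3$-cycle. Its support meets $T$, since $c'\notin K_d$. If the support were not contained in $T$, then $\langle\mathrm{Alt}(T),c'\rangle$ would be $A_5$ or $A_6$. The character $\chi_d$ would then be trivial on $\mathrm{Alt}(T)$, contrary to Claim 1(3). So $T$ is the union of the supports of the $3$-cycles in $\mathcal A_d$, which proves disjointness.

Now let $y$ have type $3^3$. There are nine sets $T$ consisting of one $3$-cycle of $y$ and one fixed letter. For each of them write $y=cy'$, where $c$ is supported on $T$ and $y'\in\mathrm{Alt}(T^c)$ has type $3^2$.

The class of $y'$ in $A_8$ has $1120$ elements, so $y'$ fixes $120\cdot56/1120=6$ elements of each of $\Delta_T'$ and $\Delta_T''$. Each such element $d$ satisfies $\chi_d(y)=\chi_d(c)\neq1$. We have therefore found
$$9\cdot2\cdot6=108$$
elements of $\Omega$ that are fixed by $y$ and have $\chi_d(y)\neq1$.

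For any one of them, $d$ and $\bar u$ fix different lifts of $\bar y$. Hence $C_F(\bar y)$ is transitive on the three lifts. Since $y$ is the cube of a $9$-cycle, it lies in $3B$ by (M1). Thus $\langle x,y\rangle$ has type $ABBB$, and $\bar y$ lies in the class $3D$ of $Fi_{24}'$.

By (M4), exactly $162$ transpositions commute with $\bar y$. By transitivity, a third of them fix each lift. So exactly $108$ of them have $\chi_d(y)\ne1$, and these are the ones already found.

**Claim 3.** *Exactly one $Y$-orbit $\mathcal O\subset\Omega$ has stabilizers of odd order. For $d\in\mathcal O$, the stabilizer $Y_d$ is generated by an element $y$ of type $3^3$, and $\chi_d(y)\neq1$.*

*Proof of Claim 3.* The group $Y$ is transitive on the sets $T$. The stabilizer of one of them has order $192$ and induces $\mathrm{Sym}(T)$ on it. Let $Y^+$ be the subgroup of order $96$ acting evenly on $T$. By Claims 1(2) and 2, the $Y$-orbits on $\Omega$ correspond to the $Y^+$-orbits on $\Delta_T'$, with the same stabilizers.

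Restriction to $T^c$ embeds $Y^+$ in $\mathrm{Alt}(T^c)\simeq\mathrm{GL}_4(\mathbb F_2)$. The normal subgroup $Q_8$ of $Y^+$ is regular on $T^c$, so its involution $z$ has type $2^4$ and is central in $Y^+$. Having $105$ conjugates, $z$ is a transvection of $\mathbb F_2^4$.

The centralizer of $z$ is thus the stabilizer of a flag $\ell_0\subset\pi_0$, where $\ell_0$ is a line and $\pi_0$ a hyperplane. It has the form $E{:}S_3$, with unipotent radical $E=2^{1+4}$. The elements of order $3$ act without non-trivial fixed points on $E/Z(E)$, so $E$ lies in the subgroup they generate. The subgroup $Y^+$ has index two, and therefore equals $E{:}3$.

Let $(\ell,\pi)$ be an antiflag. If $\ell\subset\pi_0$, it is fixed by the transvections with axis $\pi_0$ and centre in $\pi\cap\pi_0$, and these lie in $E$. Dually, it has non-trivial stabilizer in $E$ if $\ell_0\subset\pi$.

There remain $8\cdot4=32$ antiflags, those with $\ell\not\subset\pi_0$ and $\ell_0\not\subset\pi$. An element of $E$ fixing one of them is trivial on $\pi_0=\ell_0\oplus(\pi\cap\pi_0)$ and on $\ell$, so it is the identity. These antiflags thus form a single orbit, with stabilizers of order $3$ in $Y^+$.

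A generator $y$ of such a stabilizer $Y_d$ is not in $Q_8$, so it acts on $T$ as a $3$-cycle $c$. On $T^c$ it acts as an element of order $3$ of $K_d$. Hence $y$ has type $3^3$ and $\chi_d(y)=\chi_d(c)\neq1$. This proves the claim.

By Claims 2 and 3, $\mathcal O$ is the set of all $d\in\Delta$ for which $Y_d$ is generated by an element $y$ of order $3$ that has $|C_Y(y)|=54$ and does not centralize $D_d$. This description is invariant under $N_{\widehat H}(\langle x\rangle)$.

Fix $d\in\mathcal O$, and put $D=D_d$ and $\langle y\rangle=N_Y(D)$. Since $Y$ is transitive on $\mathcal O$, the first two equalities of the theorem hold. Let $a$ be an involution of $D$. As $Y$ centralizes $x$ and $\chi_d(y)\ne1$, we also have
$$C_Y(a)=C_Y(D)=1.\tag{2}$$

**Claim 4.** *We have $\langle H,D\rangle=\mathbb M$.*

*Proof of Claim 4.* The element $y$ normalizes $\langle H,D\rangle$, and $\mathbb M$ is simple. It is therefore enough to show that no maximal subgroup $X$ contains $H$, $a$ and $y$. Suppose that one does. We first find a non-trivial subgroup $Z\le Y$ normalized by $a$.

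The group in (M6)(c) does not contain $H$.

Each group in (M6)(a) has a normal subgroup $Z$ isomorphic to $2$, $2^2$, $3$, $3^2$, $D_{10}$, $A_5$ or $A_6$. Since $11\nmid|\mathrm{Aut}(Z)|$, the simple group $H$ centralizes $Z$. So $Z\le Y$.

In case (M6)(b), the group $H\times\langle y\rangle$ lies in the product of the two simple factors. Let $Z$ be a factor in which $y$ has non-trivial projection. Subgroups of order $11$ are self-centralizing in $Z$, so $H$ projects trivially to $Z$. Again $Z\le Y$. The quotient of $X$ by the product of the factors is cyclic, and it has order $4$ when the factors are isomorphic. Hence the involution $a$ normalizes $Z$.

By (2), $a$ acts on $Z$ without non-trivial fixed points. Therefore $Z$ has odd order and $a$ inverts it. From the list above, $Z$ contains an element $w$ of order $3$, and $a$ inverts $\langle x,w\rangle\simeq3^2$.

Every element of $\langle x,w\rangle$ is then a product of two conjugates of $a$, so none lies in $3B$ by (M1). Moreover $w\notin3C$, since $w$ centralizes an element of order $11$. Thus both $x$ and $w$ lie in $3A$, and (M3) shows that $\langle x,w\rangle$ has type $AAAA$.

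It follows that the image of $x$ in $C_{\mathbb M}(w)/\langle w\rangle\simeq Fi_{24}'$ lies in the class $3A$ of that group. Now $H$ is generated by two of its conjugates of $x$. By (M4), the centralizers of their images intersect in a group of order at least
$$\frac{(4.4\cdot10^{13})^2}{1.3\cdot10^{24}}>1000.$$
The preimage of this intersection centralizes $H$ modulo the central subgroup $\langle w\rangle$. As $H$ is perfect, it centralizes $H$, and so it lies in $C_Y(w)$. But $|C_Y(w)|\le54$. This contradiction proves the claim and the theorem. ∎

## 4. A degenerating Monster cover

Fix $D$ as in Theorem 3.1, and let $P$ be a Sylow $2$-subgroup of $N_{\widehat H}(D)$. The normalizer $N$ of $\langle x\rangle$ in $\widehat H/Y=\mathrm{PGL}_2(\mathbb F_{11})$ is dihedral of order $24$. By Theorem 3.1, the group $N_{\widehat H}(D)$ maps onto $N$ with kernel of order $3$. Hence $|P|=8$, and we have an isomorphism
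$$\langle x\rangle P\xrightarrow{\ \sim\ }N.\tag{3}$$

Let $\Gamma$ be the fundamental group of the $j$-line $\mathbb P^1_{\mathbb Q}\setminus\{0,1728,\infty\}$, based at an algebraic closure of $\mathbb Q((j))$.

**Lemma 4.1.** *There are homomorphisms $\rho:\Gamma\to\widehat H$ and $\theta:G_{\mathbb Q}\to P$ with the following properties.*

1. *The geometric image of $\rho$ is $H$, and $\rho\equiv\theta$ modulo $H$. The inertia groups at $1728$ and $\infty$ have images of orders $2$ and $11$.*
2. *The restriction $\lambda$ of $\rho$ to $G_{\mathbb Q((j))}$ takes values in $\langle x\rangle P$, maps inertia onto $\langle x\rangle$, and is congruent to $\theta$ modulo $\langle x\rangle$.*
3. *The homomorphism $\theta$ is unramified at all primes other than $3$ and $11$.*

*Proof.* Let $\rho_0:\Gamma\to\mathrm{PGL}_2(\mathbb F_{11})$ be the projective representation on the $11$-torsion of an elliptic curve with invariant $j$. Geometrically it defines the cover $X(11)\to X(1)$, with group $\mathrm{PSL}_2(\mathbb F_{11})$ and inertia of orders $3,2,11$ at $0,1728,\infty$.

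After a conjugation, the inertia at $0$ is $\langle x\rangle$. The restriction of $\rho_0$ to $G_{\mathbb Q((j))}$ then takes values in $N$. Let $\lambda$ be its lift through (3). Modulo $\langle x\rangle$ this lift is trivial on inertia, so it defines $\theta:G_{\mathbb Q}\to P$.

The group $\widehat H$ is the fibre product of $\widehat H/Y$ and $\widehat H/H$ over $\widehat H/(H\times Y)\simeq\mathbb Z/2$. The characters of $\Gamma$ with values in $\mathbb Z/2$ induced by $\rho_0$ and by $\theta$ both factor through $G_{\mathbb Q}$. They agree on $G_{\mathbb Q((j))}$, so they are equal. Hence $\rho=(\rho_0,\theta\bmod H)$ takes values in $\widehat H$, and it satisfies (1) and (2).

For (3), consider the elliptic curve
$$E_\tau:\ \eta^2+\tau\xi\eta+\eta=\xi^3,\qquad j(E_\tau)=\frac{\tau^3(\tau^3-24)^3}{\tau^3-27},$$
which is smooth over $\mathbb Q[[\tau]]$. The subgroup $G_{\mathbb Q((\tau))}$ of $G_{\mathbb Q((j))}$ surjects onto $G_{\mathbb Q}$. On this subgroup, $\rho_0$ factors through $G_{\mathbb Q}$ as the projective representation on $E_0[11]$. So $\theta$ factors through $\mathrm{Gal}(\mathbb Q(E_0[11])/\mathbb Q)$. Since $E_0$ has discriminant $-27$, this field is unramified outside $3$ and $11$. ∎

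The group $S_3$ has trivial centre and no outer automorphism, so $N_{\mathbb M}(D)=D\times C_{\mathbb M}(D)$. Write
$$\lambda=(\lambda_D,\kappa)\tag{4}$$
accordingly. Since $x\in D$, the component $\kappa$ factors through $\theta$. We regard it as a homomorphism $G_{\mathbb Q}\to C_{\mathbb M}(D)$. The component $\lambda_D$ defines a totally ramified cubic extension of $\mathbb Q((j))$. This extension is given by $b^3=\gamma j$ for some $\gamma\in\mathbb Q^\times$.

**Proposition 4.2.** *Let $k=\mathbb Q((q))$. There is a geometrically connected $\mathbb M$-cover of the $j$-line over $k$ with the following properties.*

1. *It has inertia $2A$ at the roots of $(j-1728)(\gamma^2j^2-4q^3)$ and inertia of order $11$ at $\infty$. It is étale elsewhere.*
2. *After the substitution $q=3r^2$, its fibre at $j=0$ is the torsor over $\mathbb Q((r))$ defined by $\kappa$.*

*Proof.* Give $k$ the $q$-adic absolute value. Cover the rigid projective line by the two discs
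$$V_1=\{|j|\ge|q|\},\qquad V_2=\{|j|\le|q|\},$$
and let $R$ be their intersection.

Let $\mathcal T_1$ be the $\mathbb M$-cover of the $j$-line defined by $\rho$. A separable cubic equation defines a $D$-torsor. Together with $\kappa$, it defines a $D\times C_{\mathbb M}(D)$-torsor, and by induction an $\mathbb M$-torsor. Let $\mathcal T_0$ and $\mathcal T_2$ be the $\mathbb M$-covers obtained in this way from
$$b^3=\gamma j\qquad\text{and}\qquad v^3-3qv=\gamma j,$$
respectively. We extend all covers over their branch points by normalization. None of the three has a branch point on $R$.

By (4), the covers $\mathcal T_1$ and $\mathcal T_0$ are isomorphic over $\mathbb Q((j))$. The absolute value is trivial on $\mathbb Q$, so every element of $\mathbb Q((j))$ converges on $R$. This gives an isomorphism $\mathcal T_1|_R\simeq\mathcal T_0|_R$.

Next, let $h(X)\in1+X\mathbb Q[[X]]$ be the solution of $h^3-3Xh=1$. Above $R$ we have $|q/b^2|=|q|^{1/3}<1$. So $v=b\,h(q/b^2)$ converges, and it satisfies $v^3-3qv=\gamma j$. The three values of $b$ in a geometric fibre give distinct values of $v$, because $|h-1|<1$. The two cubic algebras are therefore isomorphic over $R$, which gives $\mathcal T_0|_R\simeq\mathcal T_2|_R$.

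Glue $\mathcal T_1|_{V_1}$ to $\mathcal T_2|_{V_2}$ along these isomorphisms. By rigid GAGA, the result is an algebraic $\mathbb M$-cover of $\mathbb P^1_k$ (see [Har, §4]).

Its branch points in $V_1$ are $1728$ and $\infty$, where the inertia is generated by elements of $H$ of orders $2$ and $11$. Its branch points in $V_2$ are the roots of $\gamma^2j^2=4q^3$, where the inertia is generated by involutions of $D$. This proves (1). At $j=0$ the second cubic is $v(v^2-3q)$, which splits when $q=3r^2$. This proves (2).

It remains to prove connectedness over every sufficiently large finite extension of $k$. We may assume that the extension contains $\mu_3$ and the field cut out by $\theta$. Then $\rho$ has image $H$, $\lambda$ has image $\langle x\rangle$, and $\kappa$ is trivial.

The base point determines an $\langle x\rangle$-subtorsor of $\mathcal T_0|_R$. Under the gluing, it lies both in an $H$-subcover $\mathcal T_1'$ of $\mathcal T_1|_{V_1}$ and in a $D$-subcover $\mathcal T_2'$ of $\mathcal T_2|_{V_2}$.

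The space $\mathcal T_1'$ is a form of $X(11)$ with finitely many disjoint open discs removed, so it is connected. The Galois closure of the second cubic is the $z$-line, with
$$v=z+q/z,\qquad\gamma j=z^3+q^3/z^3.$$
So $\mathcal T_2'$ is an annulus, and it is connected too. As $\mathcal T_1'$ and $\mathcal T_2'$ meet, they lie in one connected component of the glued cover. The stabilizer of this component contains $H$ and $D$. By Theorem 3.1 it is all of $\mathbb M$, so the cover is connected. ∎

*Proof of Theorem B.* The homomorphism $\kappa$ factors through $\theta$, so property (1) follows from Lemma 4.1.

The cubic in Proposition 4.2(1) has discriminant of valuation $3$, and its roots reduce to $0,0,1728$ modulo $q$. Make it monic and translate it to the form $t^3+\alpha t+\beta$. Then $\alpha$ and $\beta$ are units, so $J-1$ has valuation $3$ by equation (1). The cover thus defines a $k$-point of $\mathcal H$ to which Lemma 2.1 applies.

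Let $\mathcal H_0$ be the component containing this point, and put $W=\mathcal X\times_U\mathcal H_0$. By Lemma 2.1, $W$ is open in $\mathbb A^2_{\mathbb Q}$. Let $\mathcal T\to W$ be the universal torsor. It is geometrically connected, because $\mathcal H_0$ and the fibres of $\mathcal T\to\mathcal H_0$ are.

Let $\mathcal T^\kappa\to W$ be the finite étale scheme of isomorphisms between $\mathcal T$ and the constant torsor defined by $\kappa$. By Proposition 4.2(2), it has a point over $\mathbb Q((r))$, and hence over $\mathbb Q_p((r))$ for every $p$. The field $\mathbb Q_p$ is large, so it is existentially closed in $\mathbb Q_p((r))$ [Pop, Proposition 1.1]. Therefore $\mathcal T^\kappa(\mathbb Q_p)\neq\emptyset$, which is property (2). ∎

## 5. Proof of the main theorem

*Proof of Theorem A.* Enlarge $S$ so that it contains all primes dividing $|\mathbb M|$. For $p\in S$, let $W_p\subset W(\mathbb Q_p)$ be the set of points whose fibre is the torsor defined by $\kappa|_{G_{\mathbb Q_p}}$. It is non-empty by Theorem B. It is open, being the image of $\mathcal T^\kappa(\mathbb Q_p)$ under an étale map.

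Let $K$ be any number field. Since $\mathcal T$ is geometrically connected, the points of $W(\mathbb Q)$ whose fibre is disconnected over $K$ form a thin set. The complement of a thin subset of $\mathbb Q^2$ is dense in $\prod_{p\in S}\mathbb Q_p^2$ (see [Ser, §§3.2–3.5] for both facts). We can therefore choose a point of $W(\mathbb Q)$ that lies in every $W_p$ and whose fibre is connected over $K$. This fibre is the spectrum of a Galois extension $L/\mathbb Q$ with group $\mathbb M$, linearly disjoint from $K$.

For $p\in S$, the decomposition and inertia groups of $L$ at $p$ are conjugate to those of $\kappa$. So the local degree divides $8$, and $p$ is unramified unless $p\in\{3,11\}$. At $3$ and $11$ the inertia group is a $2$-group, so the ramification is tame. A prime outside $S$ does not divide $|\mathbb M|$, so it is at most tamely ramified. Thus $L/\mathbb Q$ is tame.

Repeating the argument with $K$ equal to the compositum of the fields already constructed gives infinitely many linearly disjoint extensions. ∎

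**Remark 5.1.** Tameness is preserved by base change. Applying the proof with a given number field $K$ therefore shows that $K$ has infinitely many tame Galois extensions with group $\mathbb M$.
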